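\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}

\title{The Marcu--Fredenhagen ratio can be positive in the free phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The criterion of Fredenhagen and Marcu asserts that a lattice Higgs model has charged states exactly when a certain ratio of Wilson line expectations tends to zero. We show that the criterion is false. In every dimension $m\ge3$ we exhibit an abelian lattice Higgs model, with the Wilson action and all the symmetries of the lattice, that is in the free phase for every hopping parameter $\kappa\in(0,\infty]$. Its correlations are analytic and decay exponentially, and it has a charged state of finite energy. Nevertheless, its Marcu--Fredenhagen ratio jumps from zero to nearly one at a sharp threshold. We show that the criterion also fails for the gauge group $\Z_2$ when the time-like and space-like hopping parameters are allowed to differ.
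\end{abstract}

\section{Introduction}

A lattice gauge theory assigns a group element to each edge of a lattice \cite{Weg,Wil}, and a lattice Higgs model couples these variables to a matter field on the vertices \cite{FS}. Without matter, confinement is detected by Wilson loops, which obey an area law when charges are confined and a perimeter law when they are free. With matter, the perimeter law holds in every phase and another observable is needed. The standard one is the ratio $\rho$ introduced by Fredenhagen and Marcu \cite{FM83,FM86}. According to their criterion, $\rho=0$ in the free phase, where charged states exist, and $\rho>0$ in the Higgs and confinement phases, where they do not.

Forsstr\"om \cite{F} proved that for the gauge group $\Z_2$ the ratio has the predicted behaviour deep inside each of the three regimes, and hence has a phase transition. This was recently extended to Potts lattice Higgs models \cite{EFS}. These results leave open whether $\rho$ determines the phase, and whether a transition of $\rho$ must be a transition of the model.

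In this paper we answer both questions in the negative. The reason is simple to describe. A Wilson line is the world line of a static charge. This charge can stay bare, at a cost $\lambda$ per edge caused by the fluctuations of the gauge field, or it can be screened by a Higgs particle, at a cost $t$ per edge. The ratio records which option is cheaper, so it changes at $t\approx\lambda$. A Higgs particle in the bulk pays both costs, so the free phase persists as long as $t\lambda$ is small. We find models in which the first threshold lies inside the free phase.

\subsection{Preliminary notation}

Throughout, $m\ge3$ and $B_N=[-N,N]^m\cap\Z^m$. Distances are measured in $\ell^\infty$. The first coordinate is called time. Edges parallel to $e_1$ are \emph{time-like} and the others are \emph{space-like}.

A \emph{chain} is a finite set of unoriented edges, and chains are added modulo two. We write $V(b)$ for the set of vertices of a chain $b$, and $\partial b$ for the set of those of odd degree. A chain is \emph{closed} if $\partial b=\emptyset$. A \emph{loop} is a non-empty connected closed chain. For a function $y$ on the edges we put $y(b)=\prod_{e\in b}y_e$.

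\subsection{The abelian lattice Higgs model}

The gauge group is $\Z_2^k$, where $k\ge1$. A configuration consists of variables $\sigma^1_e,\dots,\sigma^k_e\in\{\pm1\}$ on the edges and $\phi_x\in\{\pm1\}$ on the vertices. The Higgs field $\phi$ transforms under the product character, so that
\[
W_e=\phi_x\phi_y\prod_{i=1}^k\sigma^i_e,\qquad e=\{x,y\},
\]
is gauge invariant. The Wilson line observable of a chain $b$ is $W_b=\prod_{e\in b}W_e$. In $B_N$, with free boundary conditions, a configuration has weight
\begin{equation}\label{eq:weight}
\prod_p\exp\Bigl(2\beta\sum_{i=1}^k\sigma^i(\partial p)\Bigr)\prod_e(1+t_eW_e),\qquad t_e=\tanh2\kappa_e,
\end{equation}
where $p$ runs over unoriented plaquettes. Note that $1+t_eW_e$ is proportional to $e^{2\kappa_eW_e}$, and that $\kappa_e=\infty$ makes sense. We take $(\kappa_e,t_e)=(\kappa_0,t_0)$ on time-like edges and $(\kappa_e,t_e)=(\kappa,t)$ on space-like edges. The model is \emph{isotropic} if $\kappa_0=\kappa$. The isotropic model with $k=1$ is the one studied in \cite{F}, with the same normalisation.

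By the Griffiths inequalities, the infinite volume expectation $\langle\cdot\rangle$ exists. For a closed chain $J$, let $w(J)>0$ be the infinite volume expectation of $\sigma^1(J)$ in the pure gauge theory $t_0=t=0$. We put
\[
\varepsilon=e^{-8(m-1)\beta},\qquad\mu=2k\varepsilon,\qquad\lambda=e^{-\mu}.
\]

\subsection{The Marcu--Fredenhagen ratio}

Let $\gamma$ be the rectangular loop with corners $\pm Re_1$ and $\pm Re_1+Te_2$. Let $\gamma_1$ and $\gamma_2$ be its halves in $\{x_1\le0\}$ and $\{x_1\ge0\}$. Define
\[
\rho(R,T)=\frac{\langle W_{\gamma_1}\rangle\langle W_{\gamma_2}\rangle}{\langle W_\gamma\rangle}\in[0,1].
\]
The Marcu--Fredenhagen ratio is $\rho=\lim_n\rho(R_n,T_n)$, where $R_n,T_n\to\infty$.

\subsection{The free phase}

To test the criterion we need a description of the free phase that does not mention $\rho$. Expanding the second product in \eqref{eq:weight} represents the Higgs field by a closed chain $j$ of \emph{world lines}. When hopping is restricted to $B_N$, the law of $j$ is
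\[
P_N(j)\propto t(j)\,w(j)^k .
\]
The positions of the Higgs particles at time $1/2$ form the set
\[
X=\bigl\{x\in\Z^{m-1}:\{(0,x),(1,x)\}\in j\bigr\}.
\]
Put $\Lambda_r=[-r,r]^{m-1}\cap\Z^{m-1}$.

Let $\Delta_n$ be the rectangular loop with corners $\pm ne_1$ and $\pm ne_1+ne_2$. Let $\langle\cdot\rangle_n$ be the normalised expectation obtained by replacing $1+t_eW_e$ with $t_eW_e$ for $e\in\Delta_n$. This amounts to conditioning on $\Delta_n\subset j$. Thus a Higgs particle is held at the origin while its partner is sent to infinity, and no external charge is present.

\begin{definition}\label{def:free}
Suppose that the pure gauge theory has a perimeter law at $\beta$. The model is \emph{in the free phase} if the following hold, where $O$ denotes an arbitrary local gauge-invariant observable.
\begin{enumerate}[label=(F\arabic*)]
\item $\langle O\rangle$ is an analytic function of the hopping parameters near the segment from $(0,0)$ to $(t_0,t)$. Along this segment, the covariances of such observables decay exponentially at a uniform rate.
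\item $P_N(\Delta_n\subset j)\ge e^{-Cn}$ for $N\ge n$. The limit $\langle O\rangle^{\rm ch}=\lim_n\langle O\rangle_n$ exists and is reflection positive with respect to $\{x_1=0\}$. Moreover, $\langle O\rangle^{\rm ch}-\langle O\rangle$ decays exponentially as $O$ is translated away from the time axis.
\item There are functions $A_r(X)\in\{\pm1\}$, $r\ge2$, such that $A_r(X)(-1)^{|X\cap\Lambda_{2r}|}$ depends only on $X\cap(\Lambda_{3r}\setminus\Lambda_r)$ and, for $N\ge n>3r$,
\[
P_N(A_r=-1)\le C2^{-r},\qquad P_N(A_r=1\mid\Delta_n\subset j)\le C2^{-r}.
\]
\end{enumerate}
\end{definition}

Condition (F1) says that no bulk transition separates the model from the deconfined pure gauge theory. Condition (F2) says that $\langle\cdot\rangle^{\rm ch}$ is a state of finite energy relative to the vacuum. Condition (F3) says that this state is charged. Indeed, by Gauss's law $(-1)^{|X\cap\Lambda_{2r}|}$ is the electric flux out of $\Lambda_{2r}$, so $A_r$ is measured at distance at least $r$ from the origin. It takes the value $1$ in the vacuum and $-1$ in the new state, with probability tending to one.

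\subsection{Main results}

Our first result concerns the isotropic model.

\begin{theorem}\label{thm:iso}
Let $m\ge3$, $K\ge1$ and $\delta\in(0,1/4)$. There are $\beta_0,\mu_0,\mu_1>0$ such that the following hold for the isotropic model whenever $\beta\ge\beta_0$ and $\mu_0\le\mu\le\mu_1e^{4\beta}$.
\begin{enumerate}[label=(\roman*)]
\item The model is in the free phase for every $\kappa\in(0,\infty]$.
\item There is $\kappa_*\in(0,\infty)$, with $|\mu+\log\tanh2\kappa_*|\le\delta$, such that for $\kappa\ne\kappa_*$ the limit $\rho$ exists along all sequences with $K^{-1}\le T_n/R_n\le K$ and does not depend on them.
\item We have $\rho=0$ for $\kappa<\kappa_*$, and $\rho\ge1-\delta$ for $\kappa>\kappa_*$.
\end{enumerate}
\end{theorem}

For every large $k$, the hypothesis holds on a non-empty interval of values of $\beta$. By symmetry, the theorem also applies when $\gamma$ lies in a space-like plane, which is the equal-time form of the ratio.

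Our second result shows that a large gauge group is not needed if isotropy is given up.

\begin{theorem}\label{thm:Z2}
Let $m\ge3$, $k=1$ and $\delta\in(0,1/4)$. For every sufficiently large $\beta$ there is $\bar\kappa>0$ such that the following hold for $0<\kappa\le\bar\kappa$.
\begin{enumerate}[label=(\roman*)]
\item The model is in the free phase for every $\kappa_0\in(0,\infty]$.
\item If $\kappa_0\le2(m-1)\beta-\delta$, then $\rho=0$ along all sequences.
\item If $\kappa_0\ge2(m-1)\beta+\delta$, there is $A<\infty$ such that $\rho$ exists along all sequences with $R_n\ge AT_n$, does not depend on them, and satisfies $\rho\ge1-\delta$.
\end{enumerate}
\end{theorem}

The sequences in (iii) satisfy the condition $\limsup T_n/R_n<\infty$ used in \cite{F}. They cover the regime $R\gg T$, in which the long sides of $\gamma$ project onto the ground state of the two static charges.

\begin{remark}
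We neither prove nor contradict the conjectured phase diagram of the isotropic model with $k=1$, which is supported by simulations \cite{ABP}. In that model $\lambda$ is close to one when $\beta$ is large, so condensation of the Higgs field is expected to come before screening. Our theorems do show that the criterion cannot be deduced from reflection positivity, the Griffiths inequalities, lattice symmetry and a mass gap. The models in Theorem~\ref{thm:iso} have all of these properties.
\end{remark}

\subsection{Relation to other work}

Charged states were constructed for $\Z_2$ in \cite{FM83}, and for $\Z_N$ in three dimensions in \cite{BN}. That construction lets a pair of static charges relax in Euclidean time, and is designed for the case in which they stay bare. We therefore hold a dynamical particle in place instead.

The closest earlier work is by Gregor, Huse, Moessner and Sondhi \cite[Section VI]{GHMS}, and the level crossing mechanism is due to them. They soften Gauss's law in a Hamiltonian and add a term acting only on states that violate it. They then argue, at a physics level of rigour, that the time-like form of the ratio becomes positive in the deconfined phase. They conclude that the equal-time form is robust, and they attribute the good behaviour of the usual model to the space-time symmetry of its action. Theorem~\ref{thm:iso} shows that neither feature is a safeguard. Theorem~\ref{thm:Z2} shows that no added term is needed.

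Xu, Pollmann and Knap \cite{XPK} observed numerically a jump of the ratio inside the confinement region of a deformed toric code. Screening transitions of Wilson lines in conformal gauge theories are studied in \cite{ACKMR}. We know of no earlier proof that the criterion fails.

Two ideas are taken from \cite{F}: clusters cancel in the ratio unless they meet both halves of $\gamma$, and the open world line should be removed before expanding. The expansion of the pure gauge theory is standard, see \cite{FVi}. The proof of (F3) adapts the minimum weight decoding argument of \cite{DKLP}.

\subsection{Structure of paper}

Section~\ref{sec:prel} integrates out the gauge field. Section~\ref{sec:exp} gives a cluster expansion for the resulting gas of world lines. Section~\ref{sec:free} verifies (F1)--(F3). Section~\ref{sec:ratio} estimates the ratio for bare and for screened lines. Theorems~\ref{thm:iso} and~\ref{thm:Z2} are proved in Sections~\ref{sec:iso} and~\ref{sec:Z2}.

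\section{Preliminaries}\label{sec:prel}

\subsection{Polymer models}

Consider a countable set of polymers with complex activities $\xi(\Gamma)$ and a symmetric, reflexive incompatibility relation $\sim$. The partition function $Z$ is the sum of $\prod\xi(\Gamma)$ over finite families of pairwise compatible polymers. A \emph{cluster} is a finite multiset of polymers whose incompatibility graph is connected.

\begin{theorem}[{\cite{KP,U}, \cite[Theorem 5.4]{FV}}]\label{thm:KP}
Let $h,d\ge0$ be functions of the polymers such that $\sum_\Gamma|\xi(\Gamma)|e^{h(\Gamma)+d(\Gamma)}<\infty$ and
\[
\sum_{\Gamma'\sim\Gamma}|\xi(\Gamma')|e^{h(\Gamma')+d(\Gamma')}\le h(\Gamma)\qquad\text{for all }\Gamma .
\]
Then $Z=\exp\sum_\cS\Psi(\cS)$, where the sum is over clusters and $\Psi(\cS)=U(\cS)\prod_{\Gamma\in\cS}\xi(\Gamma)$. The coefficient $U(\cS)$ does not depend on the activities, and equals one for a single polymer. With $d(\cS)=\sum_{\Gamma\in\cS}d(\Gamma)$, we have
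\[
\sum_{\cS\ni\Gamma}|\Psi(\cS)|e^{d(\cS)}\le|\xi(\Gamma)|e^{h(\Gamma)+d(\Gamma)}.
\]
\end{theorem}

\subsection{A high temperature expansion}

Every local gauge-invariant observable is a linear combination of observables
\[
O=W_b\prod_{i=1}^k\sigma^i(c_i),
\]
where $b$ is a chain and $c_1,\dots,c_k$ are closed chains. The expectation of $O$ is increasing in every coupling. We may therefore first take the infinite volume limit for the plaquettes, keeping the hopping restricted to $B_N$. Expanding $\prod_e(1+t_eW_e)$ and summing over $\phi$ then gives $\langle O\rangle=\lim_NZ_N[O]/Z_N[1]$, where
\begin{equation}\label{eq:ht}
Z_N[O]=\sum_{J\subset B_N\text{ closed}}t(J+b)\prod_{i=1}^kw(J+c_i).
\end{equation}
Here $J+b$ is the chain of world lines. We write $Z[b]$ for $Z_N[W_b]$.

\subsection{The pure gauge theory}

The \emph{halo} of a finite set of vertices is the smallest box containing it, enlarged by one in every direction. For a loop $j$, we write $\hat j$ for the halo of $V(j)$. Note that $|V(j)|\le|j|$ and $\diam\hat j\le|j|$.

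\begin{lemma}\label{lem:pure}
There are $\beta_0$ and $C_0$, depending only on $m$, such that for $\beta\ge\beta_0$ there is a countable set $\cV$ as follows. Each $\nu\in\cV$ has a size $|\nu|$, a vertex set $V(\nu)$ with halo $\hat\nu$, a real coefficient $g_\nu$ and a chain $\eta_\nu$. Let $\eta_\nu(b)\in\{0,1\}$ be the parity of $|\eta_\nu\cap b|$.
\begin{enumerate}[label=(\roman*)]
\item $|V(\nu)|\le|\nu|$, $\diam\hat\nu\le|\nu|$ and $V(\eta_\nu)\subset\hat\nu$.
\item If $j$ is a loop with $\eta_\nu(j)=1$, then $V(\nu)$ meets $\hat j$.
\item For every closed chain $J$, $w(J)=\exp\bigl(-2\varepsilon|J|-\sum_\nu g_\nu\eta_\nu(J)\bigr)$.
\item For every vertex $v$, $\sum_{\nu:\,v\in\hat\nu}|g_\nu|e^{3|\nu|}\le C_0\varepsilon e^{-4\beta}$.
\item The symmetries of $\Z^m$ act on $\cV$, respecting $|\nu|$, $V(\nu)$, $g_\nu$ and the values $\eta_\nu(J)$ for closed $J$.
\end{enumerate}
In particular, the pure gauge theory has a perimeter law.
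\end{lemma}

\begin{proof}
Work first in a box $B_M$. Call a set of plaquettes closed if it contains an even number of faces of every $3$-cell. By the Poincar\'e lemma, the set $\omega$ of frustrated plaquettes ranges over the closed sets, with weight proportional to $e^{-4\beta|\omega|}$. Also $\sigma^1(J)=(-1)^{|\omega\cap q|}$, where $q$ is a surface with boundary $J$ inside the smallest box containing $J$.

Two plaquettes are neighbours if they lie in a common $3$-cell. The components of $\omega$, called vortices, are closed and form a polymer model. At most $C^n$ vortices of size $n$ contain a given plaquette. Hence Theorem~\ref{thm:KP} applies with $h(\omega)=|\omega|$ and $d(\omega)=(4\beta-C_1)|\omega|$, for a suitable $C_1=C_1(m)$. It applies both with and without the signs $(-1)^{|\omega\cap q|}$. For a cluster $\nu$, let $\|\nu\|$ be the total size of its vortices and $\omega_\nu$ their sum modulo two. Then
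\begin{equation}\label{eq:vortex}
\sum_{\nu\text{ containing }p}|\Psi(\nu)|e^{(4\beta-C_1)\|\nu\|}\le1\qquad\text{for each plaquette }p.
\end{equation}
The clusters meeting both $q$ and the boundary of $B_M$ are thus negligible as $M\to\infty$, and
\[
\log w(J)=-2\sum_\nu\Psi(\nu)\mathbf 1\bigl(|\omega_\nu\cap q|\text{ is odd}\bigr),
\]
where the sum is over finite clusters in $\Z^m$.

Let $V(\nu)$ consist of the vertices of the plaquettes in $\nu$, and put $|\nu|=4\|\nu\|$ and $g_\nu=2\Psi(\nu)$. Since $m\ge3$, the second cohomology of a box relative to its boundary vanishes. So $\omega_\nu$ is the coboundary of a chain $\eta_\nu$ in $\hat\nu$, and $|\omega_\nu\cap q|\equiv\eta_\nu(J)\pmod 2$. This gives (i), (ii) and (v).

It remains to separate the smallest clusters. Let $\omega$ be a finite vortex and $p\in\omega$. Being a coboundary, $\omega$ contains a second plaquette $p'$ in the plane of $p$. It also contains another face of each of the $2(m-2)$ three-cells containing $p$. Hence $|\omega|\ge2m-2$. If equality holds, each of these other faces lies in a $3$-cell with $p$ and also in a $3$-cell with $p'$. This forces $p\cap p'$ to be an edge $e$, and $\omega$ to be the set of plaquettes containing $e$.

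The clusters with $\|\nu\|=2m-2$ therefore contribute $-2\varepsilon|J|$ to $\log w(J)$. Let $\cV$ consist of the other clusters. Then (iii) holds. These clusters have $\|\nu\|\ge2m-1$, and $e^{-4\beta(2m-1)}=\varepsilon e^{-4\beta}$, so (iv) follows from \eqref{eq:vortex}.
\end{proof}

\section{A cluster expansion}\label{sec:exp}

In Sections~\ref{sec:exp}--\ref{sec:ratio} we fix constants $a$ and $c$ and assume that
\begin{equation}\label{eq:standing}
0<c\le1,\qquad0<a\le c/20,\qquad\beta\ge\beta_0,\qquad C_0\mu e^{-4\beta}\le a/2.
\end{equation}

\subsection{Partition functions}

Let $z$ be a complex function on loops and let $\mathbf b=(b_1,\dots,b_k)$ be chains, not necessarily closed. For the \emph{data} $D=(z,\mathbf b)$ define
\[
Z(D)=\sum_{J\subset B_N\text{ closed}}\ \prod_jz(j)\,\exp\Bigl(-\sum_{i=1}^k\sum_{\nu\in\cV}g_\nu\eta_\nu(J+b_i)\Bigr),
\]
where $j$ runs over the components of $J$. We write $Z(z,b)$ if all the $b_i$ equal $b$, and $Z(z)$ if they are empty. Edge weights $y$ define $z(j)=y(j)$. For example, $Z[\emptyset]=Z(y^0)$, where $y^0_e=t_e\lambda$.

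We call $z$, and also $D$, \emph{admissible} if
\[
\sup_v\sum_{j:\,v\in V(j)}|z(j)|e^{4c|j|}\le\frac a2\Bigl(\sum_{u\in\Z^m}e^{-c|u|}\Bigr)^{-1}.
\]

\subsection{Polymers}

An \emph{atom} is a loop or an element of $\cV$. Two atoms $\alpha,\alpha'$ are \emph{adjacent} if $V(\alpha)$ meets $\hat\alpha'$ and $V(\alpha')$ meets $\hat\alpha$. A \emph{polymer} is a finite set of atoms that is connected under adjacency and whose loops are pairwise vertex-disjoint. Two polymers are incompatible if they contain adjacent atoms.

The size of a polymer or a cluster is the sum of the sizes of its atoms, and its halo is the union of their halos. Thus $\diam\hat\cS\le|\cS|$ for every cluster $\cS$.

\begin{lemma}\label{lem:exp}
If $D$ is admissible, then $Z(D)=\exp\sum_\cS\Psi_D(\cS)$ and, for every vertex $v$,
\begin{equation}\label{eq:bound}
\sum_{\cS:\,v\in\hat\cS}|\Psi_D(\cS)|e^{c|\cS|}\le a.
\end{equation}
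The term $\Psi_D(\cS)$ vanishes unless all loops of $\cS$ lie in $B_N$. Otherwise it depends only on the values $z(j)$ and $\eta_\nu(b_i)$ for the atoms of $\cS$.
\end{lemma}

\begin{proof}
Put $f_\nu(J)=\exp(-g_\nu\sum_i\eta_\nu(J+b_i))-1$ and expand $\prod_\nu(1+f_\nu(J))$. By Lemma~\ref{lem:pure}(i) and (ii), $f_\nu(J)$ depends only on the components of $J$ adjacent to $\nu$. Hence $Z(D)$ is a polymer partition function. The activity of $\Gamma$ is $\xi(\Gamma)=\prod_{j\in\Gamma}z(j)\prod_{\nu\in\Gamma}f_\nu(J_\Gamma)$, where $J_\Gamma$ is the union of the loops of $\Gamma$.

Put $\zeta(j)=|z(j)|$ and $\zeta(\nu)=2k|g_\nu|$. By \eqref{eq:standing} and Lemma~\ref{lem:pure}(iv) we have $k|g_\nu|\le1$, so $|f_\nu|\le\zeta(\nu)$. If $v\in\hat j$, then every vertex of $j$ is within distance $|j|$ of $v$. So admissibility and Lemma~\ref{lem:pure}(iv) give
\begin{equation}\label{eq:atoms}
\sum_{\alpha:\,v\in\hat\alpha}\zeta(\alpha)e^{3c|\alpha|}\le a.
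\end{equation}

Let $\tilde\zeta(\alpha)=\zeta(\alpha)e^{(a+c)|\alpha|}$. Let $s_n(\alpha)$ be the sum of $\prod_{\alpha'\in\Gamma\setminus\{\alpha\}}\tilde\zeta(\alpha')$ over connected sets $\Gamma\ni\alpha$ of at most $n$ atoms. We claim that $s_n(\alpha)\le e^{a|\alpha|}$, which is clear for $n=1$. Removing $\alpha$ from $\Gamma$ leaves connected sets, each containing an atom whose halo meets $V(\alpha)$. By induction and \eqref{eq:atoms},
\[
s_{n+1}(\alpha)\le\exp\Bigl(\sum_{v\in V(\alpha)}\sum_{\alpha':\,v\in\hat\alpha'}\tilde\zeta(\alpha')s_n(\alpha')\Bigr)\le e^{a|\alpha|}.
\]
Using \eqref{eq:atoms} once more, we obtain $\sum_{\Gamma:\,v\in\hat\Gamma}|\xi(\Gamma)|e^{(a+c)|\Gamma|}\le a$.

The halo of a polymer with non-zero activity meets $B_N\cup\bigcup_iV(b_i)$, which is finite. So Theorem~\ref{thm:KP} applies with $h(\Gamma)=a|\Gamma|$ and $d(\Gamma)=c|\Gamma|$, and gives \eqref{eq:bound}.
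\end{proof}

\subsection{Upper bounds for clusters}

Let $S$ be a finite set of vertices. We say that $(z,\mathbf b)$ and $(z',\mathbf b')$ \emph{agree off} $S$ if $z(j)=z'(j)$ whenever $\hat j\cap S=\emptyset$, and every edge of every $b_i+b_i'$ has an endpoint in $S$. Logarithms below are defined by Lemma~\ref{lem:exp}.

\begin{lemma}\label{lem:local}
Assume that all the data below are admissible.
\begin{enumerate}[label=(\roman*)]
\item If $D$ and $D'$ agree off $S$, then $\log(Z(D)/Z(D'))$ has modulus at most $2a|S|$ and converges as $N\to\infty$.
\item Suppose that, for $s\in\{0,1\}$, the data $D_{0s},D_{1s}$ agree off $S$ and the data $D_{s0},D_{s1}$ agree off $S'$. Then only clusters whose halo meets both $S$ and $S'$ contribute to
\[
\log\frac{Z(D_{10})Z(D_{01})}{Z(D_{11})Z(D_{00})}.
\]
For $r\ge0$, those of size greater than $r$ contribute at most $4a\sum_{v\in S}e^{-c\max(r,\dist(v,S'))}$ in modulus.
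\end{enumerate}
\end{lemma}

\begin{proof}
A cluster whose halo misses $S$ contributes equally to data that agree off $S$. A cluster whose halo contains $v$ and meets $S'$ has size at least $\dist(v,S')$. Now apply \eqref{eq:bound}.
\end{proof}

All bounds are uniform in $N$, and we let $N\to\infty$ in such quotients without further comment. The next lemma allows weights close to one along lines.

\begin{lemma}\label{lem:tame}
There are $\tau\in(0,e^{-8c}]$ and $\ell_0$, depending only on $m,a,c$, with the following property. Let $F$ be a set of edges that contains at most two edges at each vertex and no loop shorter than $\ell_0$. Suppose that $|y_e|\le e^{-8c}$ on $F$ and $|y_e|\le\tau$ off $F$. Then $y$ is admissible. Moreover, with $Q=1+2/(e^{4c}-1)$, all $u\ne v$ satisfy
\begin{equation}\label{eq:open}
\sum_{j\text{ connected},\ \partial j=\{u,v\}}|y(j)|e^{4c|j|}\le2Q.
\end{equation}
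\end{lemma}

\begin{proof}
A loop through $v$, or a chain as in \eqref{eq:open}, has an Euler trail starting at $v$. If the trail has $n$ steps outside $F$, these separate $n+1$ possibly empty runs in $F$. A run from a given vertex is determined by its first edge and its length. So, with the factor $e^{4c}$ per edge, the runs from a given vertex have total weight at most $Q$.

The trails with $n\ge1$ thus contribute at most $\sum_{n\ge1}Q^{n+1}(2me^4\tau)^n$, which tends to zero with $\tau$. Those with $n=0$ contribute at most $Q$ to \eqref{eq:open}. Finally, at most one loop in $F$ passes through $v$, and it contributes at most $e^{-4c\ell_0}$.
\end{proof}

We call weights as in Lemma~\ref{lem:tame} \emph{tame}.

\subsection{Local modifications}

Large weights on a finite set $E$ of edges can be handled by Cauchy's formula. The function $Z(y,\mathbf b)$ is affine in each $y_e$. So if, for $e\in E$, the factors $1$ and $y_e$ attached to $e\notin J$ and $e\in J$ are replaced by arbitrary numbers $\psi_e(0)$ and $\psi_e(1)$, the resulting sum equals
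\begin{equation}\label{eq:cauchy}
\int\prod_{e\in E}\Bigl(\psi_e(0)+\frac{\psi_e(1)}{y_e}\Bigr)Z(y,\mathbf b)\,dy .
\end{equation}
Here the $y_e$ with $e\in E$ are independent and uniform on the circle $|y_e|=\tau$. If the remaining weights are tame, then so are all the weights in the integral.

\section{The free phase}\label{sec:free}

\begin{proposition}\label{prop:free}
Assume \eqref{eq:standing}. Let $t_0,t\in(0,1]$, and suppose that $\lambda\le e^{-16c}$ and $t\lambda\le(8m)^{-2}\tau$. Then the model is in the free phase.
\end{proposition}

Throughout this section, $F$ is the set of time-like edges.

\subsection{Proof of (F1)}

The weights $y^0$ are tame for all complex $t_0,t$ with $|t_0|<e^{8c}$ and $|t|<\tau/\lambda$. This polydisc contains the segment in (F1).

Let $O=W_b\prod_i\sigma^i(c_i)$, let $\mathbf c=(c_1,\dots,c_k)$, and let $E$ be the union of $b$ and the $c_i$. Insert Lemma~\ref{lem:pure}(iii) into \eqref{eq:ht}. Edges outside $E$ receive the weights $y^0$. For $e\in E$, each of the two factors $\psi_e(0),\psi_e(1)$ is $1$ or $t_e$ times a number in $(0,1]$. Let $K_O(y)$ be the corresponding product in \eqref{eq:cauchy}. Then
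\begin{equation}\label{eq:O}
\langle O\rangle=\int K_O(y)\frac{Z(y,\mathbf c)}{Z(y^0)}\,dy,
\end{equation}
where $y=y^0$ off $E$. By Lemma~\ref{lem:local}(i), the finite volume versions of \eqref{eq:O} are analytic and uniformly bounded in the polydisc, and they converge. So their limit is analytic.

If $O$ and $O'$ have disjoint sets $E$ and $E'$, then $K_{OO'}=K_OK_{O'}$. By Lemma~\ref{lem:local}(ii), the quotient of partition functions in \eqref{eq:O} factorises up to an exponentially small error. Hence
\[
|\langle OO'\rangle-\langle O\rangle\langle O'\rangle|\le C^{|E|+|E'|}e^{-c\dist(E,E')}.
\]

\subsection{Proof of (F2)}

Let $y'$ be $y^0$ with the entries on $\Delta_n$ set to zero. Substituting $j=J+\Delta_n$ gives
\begin{equation}\label{eq:cond}
P_N(\Delta_n\subset j)=t(\Delta_n)\lambda^{|\Delta_n|}\frac{Z(y',\Delta_n)}{Z(y^0)} .
\end{equation}
This is at least $e^{-Cn}$ by Lemma~\ref{lem:local}(i). The same substitution gives
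\[
\langle O\rangle_n=\int K'_O(y)\frac{Z\bigl(y,(c_i+\Delta_n)_i\bigr)}{Z(y',\Delta_n)}\,dy,
\]
where now $y=y'$ off $E$. For large $n$ the kernel $K'_O$ does not depend on $n$, and it equals $K_O$ if $E$ avoids the time axis.

Apply Lemma~\ref{lem:local}(ii) with $S=V(E)$. Taking $S'=V(\Delta_n+\Delta_{n'})$ shows that $\langle O\rangle_n$ is a Cauchy sequence. Taking $S'=V(\Delta_n)$ and comparing with \eqref{eq:O} gives the exponential decay of $\langle O\rangle^{\rm ch}-\langle O\rangle$.

Finally, the weight defining $\langle\cdot\rangle_n$ in a box $B_N$ is the product of three factors: a real function of the variables in $\{x_1\ge0\}$, its mirror image, and a non-negative function of the variables in $\{x_1=0\}$. So it is reflection positive, and this property passes to the limits.

\subsection{Proof of (F3)}

Let $\mathbb A=\{x\in\Z^{m-1}:r<|x|<3r\}$, and let $\Sigma$ be the set of edges of $\Z^{m-1}$ with exactly one endpoint in $\Lambda_{2r}$. Among the chains in $\Z^{m-1}$ whose boundary agrees with $X$ on $\mathbb A$, let $\cE^*$ be one of minimal size, chosen as a function of $X\cap\mathbb A$. Define
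\[
A_r=(-1)^{|X\cap\Lambda_{2r}|+|\cE^*\cap\Sigma|}.
\]

Put $J=j$ under $P_N$, and $J=j+\Delta_n$ under the conditioned law. The law of $J$ is given by the terms of $Z(y^0)$ and of $Z(y',\Delta_n)$ respectively, and these terms are non-negative.

Consider the components of $J$ that cross $\{x_1=1/2\}$. Let $\cE$ be the projection to $\Z^{m-1}$, modulo two, of their space-like edges in $\{x_1\le0\}$. On $\Lambda_{3r}$ we have $X=\partial\cE$ in the first case and $X=\partial\cE+\{0\}$ in the second. Therefore $A_r$ equals $(-1)^{|(\cE+\cE^*)\cap\Sigma|}$ in the first case, and minus this in the second. It suffices to show that $|(\cE+\cE^*)\cap\Sigma|$ is odd with probability at most $C2^{-r}$.

Suppose it is odd. Since $\cE+\cE^*$ has no boundary in $\mathbb A$, it contains a self-avoiding path $\pi$ from $\{|x|=r\}$ to $\{|x|=3r\}$. The chain $\cE^*+\pi$ competes with $\cE^*$, so $|\cE^*\cap\pi|\le|\pi|/2$. Hence $|\cE\cap\pi|\ge|\pi|/2$.

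Now fix $\pi$. For each loop crossing $\{x_1=1/2\}$, multiply its weight by $(8m)^2$ for each of its space-like edges that projects into $\pi$. The new data are admissible, since $t\lambda\le(8m)^{-2}\tau$. They agree with the old data off $\{0\}\times V(\pi)$, because halos are boxes. By Markov's inequality and Lemma~\ref{lem:local}(i), the probability that $|\cE\cap\pi|\ge|\pi|/2$ is at most $(8m)^{-|\pi|}e^{2a(|\pi|+1)}$. Summing over $\pi$ gives the bound
\[
(2r+1)^{m-1}e^{2a}\sum_{\ell\ge2r}(e^{2a}/4)^\ell\le C2^{-r}.
\]
This completes the proof of Proposition~\ref{prop:free}. \qed

\section{Bare and screened Wilson lines}\label{sec:ratio}

For a chain $b$, let $y^b$ and $\tilde y^b$ equal $y^0$ off $b$, and put
\[
y^b_e=\lambda/t_e,\qquad\tilde y^b_e=t_e/\lambda\qquad\text{for }e\in b.
\]
By \eqref{eq:ht} and Lemma~\ref{lem:pure}(iii), we have the two expressions
\begin{align}
Z[b]&=t(b)\,Z(y^b),\label{eq:scr}\\
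Z[b]&=\lambda^{|b|}\sum_{j:\,\partial j=\partial b}\tilde y^b(j)\exp\Bigl(-k\sum_\nu g_\nu\eta_\nu(j+b)\Bigr).\label{eq:bare}
\end{align}
The first expands around a world line running along $b$, and the second around a bare line. Also $\rho(R,T)=Z[\gamma_1]Z[\gamma_2]/(Z[\gamma]Z[\emptyset])$.

\subsection{Bare lines}

\begin{lemma}\label{lem:bare}
If $\tilde y^b$ is tame for each $b\in\{\emptyset,\gamma_1,\gamma_2,\gamma\}$, then $\rho(R,T)\le Ce^{-cT}$, where $C$ depends only on $c$.
\end{lemma}

\begin{proof}
For closed $b$, the sum in \eqref{eq:bare} is $Z(\tilde y^b,b)$. For $b=\gamma_i$, one component $j_0$ of $j$ contains both endpoints of $b$, so $|j_0|\ge T$. Given $j_0$, the sum over the other components is $Z(y,b+j_0)$, where $y$ is $\tilde y^b$ with the entries on edges meeting $V(j_0)$ set to zero. These data agree with $(\tilde y^b,b)$ off $V(j_0)$. By Lemma~\ref{lem:local}(i) and \eqref{eq:open},
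\[
\frac{Z[b]}{\lambda^{|b|}Z(\tilde y^b,b)}\le\sum_{j_0}\tilde y^b(j_0)e^{2a(|j_0|+1)}\le2Qe^{2a}e^{-3cT}.
\]
Next, by Lemma~\ref{lem:local}(ii) with $S=V(\gamma_1)$ and $S'=V(\gamma_2)$,
\[
\frac{Z(\tilde y^{\gamma_1},\gamma_1)Z(\tilde y^{\gamma_2},\gamma_2)}{Z(\tilde y^\gamma,\gamma)Z(y^0)}\le\exp\Bigl(8a\sum_{h\ge0}e^{-ch}+4aT\Bigr).
\]
The powers of $\lambda$ cancel in $\rho(R,T)$, and $4a\le c$. The lemma follows.
\end{proof}

\subsection{Screened lines}

Let $I_i$ be the set of time-like edges of $\gamma_i$.

\begin{lemma}\label{lem:scr}
Let $R_n,T_n\to\infty$ with $\limsup T_n/R_n<\infty$. Let $(b_1,b_2)$ be $(\gamma_1,\gamma_2)$ or $(I_1,I_2)$. Let $z$ be obtained from $y^{b_1+b_2}$ by giving weight zero to some, possibly none, of the loops that meet both $b_1$ and $b_2$ and have more than $\min(R_n,T_n)$ edges. Suppose that $y^0,y^{b_1},y^{b_2}$ and $z$ are admissible for large $n$. Then
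\begin{equation}\label{eq:four}
\frac{Z(y^{b_1})Z(y^{b_2})}{Z(z)Z(y^0)}
\end{equation}
converges to a limit that does not depend on the sequences and is at least $e^{-16a/c}$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:local}(ii) applies with $S=V(b_1)$ and $S'=V(b_2)$. Let $r<\min(R_n,T_n)$. A cluster of size at most $r$ whose halo meets both sets lies near one of the two points where $b_1$ meets $b_2$. There it sees only the two halves of a straight time-like line. So the total contribution $\theta_r$ of these clusters to the logarithm of \eqref{eq:four} depends neither on $n$ nor on the sequences.

The other clusters contribute at most
\[
8a\sum_{h\ge0}e^{-c\max(r,h)}+4aT_ne^{-cR_n}
\]
in modulus. This tends to zero when first $n\to\infty$ and then $r\to\infty$. Hence the logarithm converges to $\lim_r\theta_r$. Taking $r=0$ bounds the limit in modulus by $8a(1+1/c)\le16a/c$.
\end{proof}

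\section{The isotropic model ($k$ large)}\label{sec:iso}

Let $e^{-8c}=1/2$, $a=\delta c/20$ and $\mu_1=a/(2C_0)$. Then \eqref{eq:standing} holds and $e^{-16a/c}\ge1-\delta$. We take $\mu_0$ so large that $\lambda\le\min(1/4,(8m)^{-2}\tau)$, and we increase it once more below. Put $L=\min(R,T)$, so that $6L\le|\gamma|\le6KL$.

When $t$ is close to $\lambda$, the weights on $\gamma$ are not small in either \eqref{eq:scr} or \eqref{eq:bare}. We then show that the two expansions describe two competing phases of the loop $\gamma$, and that both converge.

\subsection{A geometric lemma}

Call a loop $j$ \emph{bad} if $|\gamma\setminus j|\le|j\setminus\gamma|<L$, and \emph{good} otherwise. A bad loop contains all but fewer than $L$ edges of $\gamma$.

\begin{lemma}\label{lem:geom}
Every good loop satisfies $|j\cap\gamma|\le6K|j\setminus\gamma|$. Every loop satisfies $|j\cap\gamma_i|\le6K|j\setminus\gamma_i|$ for $i=1,2$.
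\end{lemma}

\begin{proof}
The first claim is clear if $|j\setminus\gamma|\ge L$, so assume that $|j\setminus\gamma|<L$. Decompose $j\setminus\gamma$ into cycles and edge-disjoint paths that pair the points of $\partial(j\cap\gamma)$. A path shorter than $L$ cannot join opposite sides of $\gamma$. So its endpoints are joined by an arc of $\gamma$ that is no longer than the path.

The sum of these arcs is a subset of $\gamma$ with at most $|j\setminus\gamma|$ edges and with the same boundary as $j\cap\gamma$. It therefore equals $j\cap\gamma$ or $\gamma\setminus j$. The second case is impossible for a good loop, so $|j\cap\gamma|\le|j\setminus\gamma|$.

For good loops the second claim follows from the first. A bad loop has at least $2L$ edges in each half of $\gamma$, and each half has at most $3KL$ edges.
\end{proof}

\subsection{Coexistence on the loop}

Write $t=\lambda e^{-u}$. For complex $u$ with $|u|<\log4$, the weights $y^b$ and $\tilde y^b$ have modulus at most $4$ on $b$ and at most $4\lambda^2$ off $b$. For weights with these bounds, a loop with $|j\cap b|\le6K|j\setminus b|$ has weight at most $(4\lambda^{2/(7K)})^{|j|}$ in modulus. At most $(2m)^\ell$ loops of length $\ell$ pass through a given vertex.

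We may therefore choose $\mu_0$ so large that the following are admissible for all such $u$:
\begin{itemize}
\item the weights $y^0$, $y^{\gamma_1}$ and $y^{\gamma_2}$;
\item the functions $z_s$ and $z_b$ obtained from $y^\gamma$ and $\tilde y^\gamma$ by giving weight zero to the bad loops.
\end{itemize}
For real $|u|\le\log2$, the functions $z_s$ and $z_b$ remain admissible when the weights on $\gamma$ are doubled. Define
\[
Z_s=t^{|\gamma|}Z(z_s),\qquad Z_b=\lambda^{|\gamma|}Z(z_b,\gamma).
\]

\begin{lemma}\label{lem:two}
For real $|u|\le\log2$, we have $Z[\gamma]=(Z_s+Z_b)(1+o(1))$ as $L\to\infty$, uniformly in $N$.
\end{lemma}

\begin{proof}
In $Z[\gamma]=\sum_Jt^{|J+\gamma|}w(J)^k$ all terms are positive. The terms for which $J$ has no bad component sum to $Z_s$. Those for which $J+\gamma$ has no bad component sum to $Z_b$. If $J$ has a bad component, then $J+\gamma$ has fewer than $L$ edges in $\gamma$ and so has none. Thus each term is counted at least once.

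For every $J$, one of $J$ and $J+\gamma$ contains at least half of $\gamma$. Double the weights on $\gamma$ in $Z(z_s)$ and in $Z(z_b,\gamma)$. By Markov's inequality and Lemma~\ref{lem:local}(i), the terms counted twice sum to at most $2^{-|\gamma|/2}e^{2a|\gamma|}(Z_s+Z_b)$. Since $2a<\frac12\log2$, the lemma follows.
\end{proof}

\begin{lemma}\label{lem:f}
There is an analytic function $f$ on $\{|u|<\log4\}$, with $|f|\le2a$, such that for real $|u|\le\log2$ and all sequences as in Theorem~\ref{thm:iso},
\[
|\gamma|^{-1}\log(Z_b/Z_s)\to u+f(u).
\]
\end{lemma}

\begin{proof}
The left side equals $u+f_n(u)$, where $f_n=|\gamma|^{-1}\log(Z(z_b,\gamma)/Z(z_s))$. The two data agree off $V(\gamma)$. So $f_n$ is analytic in the disc and $|f_n|\le2a$, by Lemma~\ref{lem:local}(i).

Share the contribution of each cluster equally among the vertices of $\gamma$ in its halo. By \eqref{eq:bound}, each vertex receives at most $2a$ in modulus, of which at most $2ae^{-cr}$ comes from clusters of size greater than $r$. Now let $r<L$ and consider a vertex at distance greater than $r$ from the corners. The clusters of size at most $r$ at this vertex see only a straight line and contain no bad loop. By isotropy and Lemma~\ref{lem:pure}(v), the share $f^{(r)}(u)$ that it receives from them depends neither on the vertex nor on $R$ and $T$.

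All but $O(r)$ vertices of $\gamma$ are of this kind. Hence $f_n$ converges uniformly to $f=\lim_rf^{(r)}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:iso}}

Part (i) follows from Proposition~\ref{prop:free}. For (ii) and (iii) we distinguish three ranges of $t$.

Suppose first that $t\le\lambda/2$. For large $n$, the weights $\tilde y^b$ with $b\subset\gamma$ are tame with $F=\gamma$. So $\rho=0$ by Lemma~\ref{lem:bare}.

Suppose next that $t\ge2\lambda$. For large $n$, the weights $y^b$ with $b\subset\gamma$ are tame with $F=\gamma$. By \eqref{eq:scr} and Lemma~\ref{lem:scr}, $\rho$ exists, does not depend on the sequences, and is at least $1-\delta$.

Finally, let $|u|\le\log2$. On this interval $f$ is real, and $|f'|\le2a/\log2<1$ by Cauchy's estimate. So $u+f(u)$ is strictly increasing and has exactly one zero $u_*$, which satisfies $|u_*|\le2a\le\delta$. Define $\kappa_*$ by $\tanh2\kappa_*=\lambda e^{-u_*}$. By \eqref{eq:scr} and Lemma~\ref{lem:two},
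\[
\rho(R_n,T_n)=\frac{Z(y^{\gamma_1})Z(y^{\gamma_2})}{Z(z_s)Z(y^0)}\cdot\frac{1+o(1)}{1+Z_b/Z_s}.
\]
A bad loop meets both halves of $\gamma$ and has more than $L$ edges. So by Lemma~\ref{lem:scr}, the first factor converges to a limit that does not depend on the sequences and is at least $1-\delta$. By Lemma~\ref{lem:f}, $Z_b/Z_s$ tends to zero if $u<u_*$ and to infinity if $u>u_*$. These two cases correspond to $\kappa>\kappa_*$ and $\kappa<\kappa_*$. \qed

\begin{remark}
The proof of Lemma~\ref{lem:f} also shows that $|\gamma|^{-1}\log(Z_s/Z[\emptyset])$ converges to an analytic function $f_s(u)$. Hence $|\gamma|^{-1}\log\langle W_\gamma\rangle$ converges to $f_s(u)+\max(0,u+f(u))$. The coefficient in the perimeter law thus has a corner at $\kappa_*$. The transition of $\rho$ is a first-order transition of the Wilson line itself.
\end{remark}

\section{The gauge group $\Z_2$ ($\beta$ large and $\kappa$ small)}\label{sec:Z2}

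Now $k=1$ and $\mu=2\varepsilon$. Let $c=\delta\mu/8$ and $a=\delta c/20$. Since $a$ is a fixed multiple of $\mu$, condition \eqref{eq:standing} holds for large $\beta$. Also $\lambda\le e^{-16c}$. Choose $\bar\kappa$ so that $t\le(8m)^{-2}\tau\lambda$ whenever $\kappa\le\bar\kappa$. Throughout this section, $F$ is the set of time-like edges.

\subsection{The space-like sides}

Let $H_i=\gamma_i\setminus I_i$ be the space-like side of $\gamma_i$, and let $I=I_1+I_2$. The weights $y^{\gamma_i}$ are large on $H_i$, so these sides need separate treatment. For $I'\subset I$ and $H\subset H_1+H_2$, put
\[
q(I',H)=Z[I'+H]/Z[I'].
\]

\begin{lemma}\label{lem:sides}
Suppose that $\lambda/t_0\le e^{-8c}$. Then there is $A<\infty$ such that, if $T\to\infty$ and $R\ge AT$,
\[
\frac{q(I_1,H_1)\,q(I_2,H_2)}{q(I,H_1+H_2)}\to1.
\]
\end{lemma}

\begin{proof}
The weights $y^{I'}$ are tame. By \eqref{eq:cauchy},
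\[
q(I',H)=\int\prod_{e\in H}\Bigl(t+\frac\lambda{y_e}\Bigr)\frac{Z(y)}{Z(y^{I'})}\,dy,
\]
where $y=y^{I'}$ off $H$. The product has modulus at most $(2/\tau)^{|H|}$. The side $H_1$ is at distance $R$ from $\gamma_2$, and $H_2$ is at distance $R$ from $\gamma_1$. So Lemma~\ref{lem:local} gives a constant $C$, independent of $R$ and $T$, such that
\begin{align*}
|q(I_i,H_i)-q(I,H_i)|&\le C^Te^{-cR},\qquad i=1,2,\\
|q(I,H_1+H_2)-q(I,H_1)q(I,H_2)|&\le C^Te^{-cR}.
\end{align*}
On the other hand, comparing \eqref{eq:ht} term by term gives $q(I',H)\ge t^{|H|}$. All relative errors are therefore at most $(C/t^2)^Te^{-cR}$. This tends to zero if $cA>\log(C/t^2)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:Z2}}

Part (i) follows from Proposition~\ref{prop:free}. For the other parts, note that $-\log t_0=2\operatorname{artanh}(e^{-4\kappa_0})$.

If $\kappa_0\le2(m-1)\beta-\delta$, then $-\log t_0\ge2\varepsilon e^{4\delta}\ge(1+\delta)\mu$. Thus $t_0/\lambda\le e^{-8c}$. Since also $t/\lambda\le\tau$, all the weights $\tilde y^b$ are tame. Lemma~\ref{lem:bare} gives (ii).

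If $\kappa_0\ge2(m-1)\beta+\delta$, then for large $\beta$,
\[
-\log t_0\le\frac{2\varepsilon e^{-4\delta}}{1-\varepsilon^2}\le(1-\delta)\mu .
\]
Thus $\lambda/t_0\le e^{-8c}$, and the weights $y^b$ with $b\subset I$ are tame. By \eqref{eq:scr},
\[
\rho(R,T)=\frac{Z(y^{I_1})Z(y^{I_2})}{Z(y^I)Z(y^0)}\cdot\frac{q(I_1,H_1)\,q(I_2,H_2)}{q(I,H_1+H_2)}.
\]
Let $R_n\ge AT_n$. By Lemma~\ref{lem:sides}, the second factor tends to one. By Lemma~\ref{lem:scr}, the first converges to a limit that does not depend on the sequences and is at least $e^{-16a/c}\ge1-\delta$. This proves (iii). \qed

\end{document}
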